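\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\ra}{\rightarrow}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\car}{\operatorname{char}}
\newcommand{\sep}{\operatorname{sep}}

\begin{document}

\title[Torsors of prescribed index]{There are torsors of prescribed index beyond finitely generated fields and beyond dimension one}
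\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clark and Lacy proved that over each infinite, finitely generated field some elliptic curve has infinitely many torsors of period and index $n$, for every $n>1$. We extend this to all Hilbertian fields of positive characteristic satisfying the weak Mordell--Weil theorem, and to a large class of such fields in characteristic zero. In particular it holds for every infinite field satisfying the Mordell--Weil theorem. We also construct, over each infinite, finitely generated field, geometrically simple abelian varieties of arbitrarily large dimension which have infinitely many torsors of period and index $n$ for every $n$ prime to a fixed integer.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Review of Period and Index}
\noindent
The torsors under an abelian variety $A_{/K}$ are classified by the \textbf{Weil--Ch\^atelet group} $H^1(K,A)$. A class $\eta$ in this group has a \textbf{period} $P(\eta)$, its order, and an \textbf{index} $I(\eta)$, the least positive degree of a zero-cycle on the torsor. The period divides the index, and the two have the same prime factors. If $\eta$ comes from a torsor under a finite subgroup scheme $G\subset A$, then $I(\eta)$ divides the order of $G$. We write $\g_K$ for the absolute Galois group of $K$.

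We may work one prime at a time, by the following fact \cite[\S 1.1]{CL}.

\begin{lemma}[Primary Decomposition]\label{PD}
If $\eta,\eta'\in H^1(K,A)$ have coprime periods, then $P(\eta+\eta')=P(\eta)P(\eta')$ and $I(\eta+\eta')=I(\eta)I(\eta')$.
\end{lemma}

\subsection{WC-Classes With Prescribed Period}
\noindent
We use the terminology of \cite{CL}. An \textbf{IFG} field is an infinite, finitely generated field. We call $K$ an \textbf{MW} field if all the groups $A(K)$ are finitely generated, and a \textbf{WMW} field if all the groups $A(K)/nA(K)$ are finite. Here $A$ runs over the abelian varieties over $K$ and $n$ over the positive integers. IFG fields are MW and Hilbertian. Finitely generated transcendental extensions of $\R$, of $\Q_p$ or of an algebraically closed field are WMW and Hilbertian \cite[\S 1.2]{CL}.

Generalizing a theorem of Shafarevich, Clark and Lacy proved the following.

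\begin{thm}[Clark--Lacy \cite{CL}]\label{CLPERIOD}
Let $A$ be a nonzero abelian variety over a Hilbertian WMW field $K$, and let $n>1$ be prime to $\car K$. Then infinitely many elements of $H^1(K,A)$ have period $n$.
\end{thm}

\noindent
Throughout, the condition ``prime to $\car K$'' is empty in characteristic zero.

\subsection{WC-Classes With Prescribed Index}
\noindent
Clark and Lacy suggest that Theorem \ref{CLPERIOD} should also hold for the index. The first result of this kind is due to Lang and Tate \cite{LT}, and needs a rational point of order $n$ on $A$. They asked whether genus one curves over $\Q$ attain every index. Stein \cite{Stein} used Heegner points to obtain each index not divisible by $8$, over every number field, and Clark \cite{Clark} removed the restriction. Sharif \cite{Sharif}, following \cite{CS}, showed that every elliptic curve over a number field has torsors of period $P$ and index $I$ whenever $P\mid I\mid P^2$. (For recent related work over number fields see \cite{AAS}.) The main theorem of \cite{CL} is this.

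\begin{thm}[Clark--Lacy]\label{CLINDEX}
Over each IFG field $K$, some elliptic curve $E$ has, for every $n>1$, infinitely many torsors of period and index $n$.
\end{thm}

\noindent
We enlarge both the class of fields and the class of abelian varieties. Recall that a field is \textbf{ample} (or large) if every smooth curve over it with a rational point has infinitely many. Local fields and algebraically closed fields are ample.

\begin{mainthm}
a) Let $K$ be a Hilbertian WMW field. If $\car K=0$, assume that the algebraic closure of $\Q$ in $K$ is Hilbertian, or that $K$ has an ample subfield. Let $E$ be any elliptic curve over the prime field of $K$, ordinary if $\car K>0$. Then for every $n>1$, infinitely many $\eta\in H^1(K,E)$ satisfy $P(\eta)=I(\eta)=n$.

b) Let $K$ be an IFG field and $g\geq 1$. There are a geometrically simple abelian variety $A_{/K}$ of dimension greater than $g$ and an integer $c\geq1$ prime to $\car K$ such that, for every $n>1$, infinitely many $\eta\in H^1(K,A)$ satisfy $P(\eta)=n$ and $I(\eta)\mid cn$. If $n$ is prime to $c$, these classes satisfy $P(\eta)=I(\eta)=n$.
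\end{mainthm}

\begin{cor}\label{MAINCOR}
a) The conclusion of part a) holds for every infinite MW field, and for every finitely generated transcendental extension of $\R$, of $\Q_p$ or of an algebraically closed field.

b) Let $K$ be a Hilbertian WMW field which is algebraic over a global field. Then every elliptic curve over $K$ has infinitely many torsors of period and index $n$, for each $n>1$ prime to $\car K$.
\end{cor}

\begin{remark}
Part a) of the Main Theorem contains Theorem \ref{CLINDEX}. The proof in \cite{CL} needs curves with trivial Mordell--Weil and Shafarevich--Tate groups, and so uses known cases of the Birch--Swinnerton-Dyer conjecture. Our proof of part a) does not. In both parts $n$ may be divisible by the characteristic.
\end{remark}

\begin{remark}
In the generality of part a), no other pair (period, index) need occur. The field $\mathbb C(t)$ satisfies the hypotheses and has trivial Brauer group, so over it period and index agree for all genus one curves.
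\end{remark}

\begin{remark}
The higher dimensional examples in \cite{CL} are powers of an elliptic curve, and \cite[\S 1.3]{CL} asks for examples which are not products. Part b) provides them. They are out of reach of the Lang--Tate construction, since for almost all $\ell$ our $A[\ell]$ has no Galois stable subgroup of order $\ell$.
\end{remark}

\begin{remark}
We do not prove the full analogue of Theorem \ref{CLPERIOD} for the index, not even for all elliptic curves over $\Q(t)$. Nor have we been able to remove the extra hypothesis in characteristic zero from part a), or to achieve $c=1$ in part b).
\end{remark}

\section{Abundant Sets and Isotropic Classes}

\subsection{Abundant sets}
\noindent
Let $n=\ell^a>1$ be a prime power. A subset $S$ of a commutative torsion group is \textbf{$n$-abundant} if $\ell^{a-1}S$ is infinite. The following properties are immediate.
\begin{itemize}
\item A homomorphism with finite kernel carries $n$-abundant sets to $n$-abundant sets.
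\item An $n$-abundant set killed by $n$ has infinitely many elements of order $n$.
\item If $S$ generates a subgroup of finite index in an $n$-abundant group, then $S$ is $n$-abundant.
\end{itemize}
The next lemma is the core of the proof of Theorem \ref{CLPERIOD} in \cite{CL}.

\begin{lemma}\label{IKEDA}
If $K$ is Hilbertian and $M$ is a finite $\g_K$-module of exponent $n=\ell^a$, then $H^1(K,M)$ is $n$-abundant.
\end{lemma}
\begin{proof}
Otherwise some finite Galois extension $K'/K$ trivializes the action on $M$ and kills $\ell^{a-1}H^1(K,M)$. By Ikeda's theorem \cite[\S 16.4]{FJ}, the split embedding problem $M\rtimes\Gal(K'/K)\ra\Gal(K'/K)$ has a surjective solution. Its $M$-coordinate is a class $\xi\in H^1(K,M)$ which restricts to a surjection $\g_{K'}\ra M$. Thus $K'$ does not kill $\ell^{a-1}\xi$, a contradiction.
\end{proof}

\subsection{Isotropic classes}
\noindent
Let $E$ be an elliptic curve over a field $F$, and let $n$ be prime to $\car F$. The theta group of the divisor $n[O]$ is a central extension
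\[ 1\ra\mathbb G_m\ra\mathcal G\ra E[n]\ra 0. \]
Its connecting map is O'Neil's obstruction map $\Delta:H^1(F,E[n])\ra\Br(F)[n]$, which commutes with field extensions. Call $\xi$ \textbf{isotropic} if $\Delta(\xi)=0$, that is, if $\xi$ lifts to $H^1(F,\mathcal G)$. We use the following facts \cite{ONeil}, \cite[\S 2]{CS}.
\begin{enumerate}
\item[(D1)] We have $\Delta(m\xi)=m^2\Delta(\xi)$ and $\Delta(\xi+\xi')=\Delta(\xi)+\Delta(\xi')+\langle\xi,\xi'\rangle$, where $\langle\ ,\ \rangle$ is the cup product attached to the Weil pairing (with a suitable sign).
\item[(D2)] A class in $H^1(F,E)[n]$ has index dividing $n$ if and only if it has an isotropic lift to $H^1(F,E[n])$. The image of $E(F)/nE(F)$ consists of isotropic classes.
\item[(D3)] For $m\mid n$, the map $H^1(F,E[m])\ra H^1(F,E[n])$ preserves isotropy.
\end{enumerate}

\section{The Proof of the Main Theorem: Outline}
\noindent
We use three results. The first holds uniformly over all global fields, and for that reason passes to their infinite algebraic extensions.

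\begin{thm}\label{PARTONE}
Let $k$ be an algebraic extension of a global field, $E_{/k}$ an elliptic curve, and $n$ prime to $\car k$. The isotropic classes generate a subgroup of $H^1(k,E[n])$ whose index is finite and bounded in terms of $n$ alone.
\end{thm}

\noindent
The second supplies isotropic classes over Hilbertian fields.

\begin{thm}\label{PARTTWO}
Let $K$ be Hilbertian, and let $n=\ell^a>1$ be prime to $\car K$. Let $E$ be an elliptic curve over a subfield $k\subset K$ which is one of the following:
\begin{enumerate}
\item[(i)] Hilbertian, algebraic over a global field, and algebraically closed in $K$;
\item[(ii)] finite;
\item[(iii)] ample of characteristic zero.
\end{enumerate}
Then the isotropic classes form an $n$-abundant subset of $H^1(K,E[n])$.
\end{thm}

\noindent
The third is independent of the first two.

\begin{thm}\label{PARTTHREE}
Let $K_0$ be $\Q$ or $\F_p(t)$, and let $g\geq1$. There are a geometrically simple abelian variety $A_{/K_0}$ with $\dim A>g$ and integers $s_\ell\geq0$, indexed by the primes, with the following properties. We have $s_\ell=0$ for almost all $\ell$ and for $\ell=\car K_0$. For every $n=\ell^a>1$, the classes in $H^1(K_0,A)$ of index dividing $\ell^{s_\ell}n$ form an $n$-abundant set.
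\end{thm}

\noindent
These are proved in \S\S\ref{SECONE}--\ref{SECTHREE}. Granting them, we deduce the Main Theorem. By Lemma \ref{PD} it suffices to treat each prime power $n=\ell^a$.

\medskip\noindent
Part a), $\ell\neq\car K$: By hypothesis one of the cases of Theorem \ref{PARTTWO} applies. The map $H^1(K,E[n])\ra H^1(K,E)$ has finite kernel $E(K)/nE(K)$. So the isotropic classes give infinitely many classes of period $n$, and by (D2) these have index $n$.

\medskip\noindent
Part a), $\ell=p=\car K$: Since $E_{/\F_p}$ is ordinary, it has an \'etale cyclic subgroup $C$ of order $n$. The group $H^1(K,C)$ is $n$-abundant by Lemma \ref{IKEDA}. The kernel of $H^1(K,C)\ra H^1(K,E)$ is a quotient of $(E/C)(K)$ killed by $n$, hence finite. Every class in the image has index dividing $\#C=n$.

\medskip\noindent
Part b): Write $K$ as a finitely generated separable extension of $K_0=\Q$ or $\F_p(t)$. Take $A$ from Theorem \ref{PARTTHREE}, and put $c=\prod_\ell\ell^{2s_\ell\dim A}$. The map $H^1(K_0,A)\ra H^1(K,A)$ has finite kernel \cite[\S 7]{CL}. Indeed, restriction to a purely transcendental extension is injective, and for a finite Galois extension $L'/L$ of IFG fields the group $H^1(\Gal(L'/L),A(L'))$ is finite.

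Suppose $a>s_\ell$. We obtain infinitely many $\eta_i\in H^1(K,A)$ of index dividing $\ell^{a+s_\ell}$ such that the $\ell^{a-1}\eta_i$ are distinct and nonzero. We may assume that they have a common period $\ell^b$, with $a\leq b\leq a+s_\ell$. Since $b-a\leq a-1$, the classes $\ell^{b-a}\eta_i$ are distinct. They have period $n$ and index dividing $\ell^{s_\ell}n$.

Suppose $a\leq s_\ell$, so that $\ell\neq\car K$. Theorem \ref{CLPERIOD} gives infinitely many classes of period $n$. Their index divides $\#A[n]$, which divides $\ell^{2s_\ell\dim A}$.

The last assertion of part b) follows because period and index have the same prime factors. \qed

\section{The Proof of Theorem \ref{PARTONE}}\label{SECONE}
\noindent
Let $F$ be a global field, $E_{/F}$ an elliptic curve, $n$ prime to $\car F$, and $M=E[n]$. Put $F_1=F(M)$. Fix a nonempty finite set $S$ of places of $F$ containing the Archimedean places, the places dividing $n$, and the places of bad reduction.

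\subsection{Local isotropic subgroups}
\noindent
For a place $v$ let $V_v=H^1(F_v,M)$, and let $L_v$ be the image of $E(F_v)/nE(F_v)$. By Tate local duality, the pairing $\langle\ ,\ \rangle$ on the finite group $V_v$ is perfect and $L_v$ is its own annihilator \cite[\S\S I.2, I.3]{Milne}. For $v\notin S$, the group $L_v$ consists of the unramified classes. By Lichtenbaum's theorem, every class in $H^1(F_v,E)[n]$ has index equal to its period \cite{Lichtenbaum}, \cite[\S 2.2]{CS}. (This is clear for Archimedean $v$.)

\begin{lemma}\label{LOCAL}
There is a subgroup $L_v'\subset V_v$ consisting of isotropic classes such that $V_v=L_v+L_v'$.
\end{lemma}
\begin{proof}
Write $V_v/L_v=H^1(F_v,E)[n]$ as $\bigoplus_i\langle\eta_i\rangle$, with $\eta_i$ of order $n_i$. Since $\eta_i$ has index $n_i$, (D2) and (D3) give an isotropic lift $\xi_i\in V_v$ with $n_i\xi_i=0$. As $L_v$ is dual to $V_v/L_v$, there are $x_j\in L_v$ with
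\[ \langle x_j,\xi_i\rangle=-\langle\xi_j,\xi_i\rangle\ \text{ for } i<j,\qquad \langle x_j,\xi_i\rangle=0\ \text{ for } i\geq j. \]
The classes $\xi_j+x_j$ are isotropic and pairwise orthogonal. By (D1), they generate a subgroup $L_v'$ as required.
\end{proof}

\subsection{Correcting a class with two auxiliary primes}
\noindent
By the reciprocity law and the Hasse principle for $\Br(F)$, a global class which is isotropic at all places but one is isotropic. This observation goes back to Olson and Clark (see \cite{Clark}). We combine it with corestriction from $F_1$, as in \cite{CS} and \cite{Sharif}.

\begin{lemma}\label{DIRICHLET}
Let $S'\supset S$ be a finite set of places of $F$, and let $b_w\in F_{1,w}^\times$ be given for each place $w$ of $F_1$ above $S'$. There are $\pi\in F_1^\times$ and a place $\fQ$ of $F_1$, lying above a place $q\notin S'$ which splits completely in $F_1$, such that $\pi\in b_wF_{1,w}^{\times n}$ for all $w$ above $S'$, the valuation of $\pi$ at $\fQ$ is $1$, and $\pi$ is a unit at all remaining places.
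\end{lemma}
\begin{proof}
Let $U$ be the group of id\`eles of $F_1$ which are $n$th powers above $S'$ and units elsewhere. Then $F_1^\times U$ is open and of finite index in the id\`ele group. Let $b$ be the id\`ele with components $b_w$ above $S'$ and $1$ elsewhere. By class field theory and the Chebotarev density theorem, a set of places $\fQ$ of positive Dirichlet density satisfies $b\varpi_\fQ\in F_1^\times U$, where $\varpi_\fQ$ is a uniformizer at $\fQ$. The places above completely split places of $F$ have density one. Choose such a $\fQ$, and choose $\pi$ with $b\varpi_\fQ\in\pi U$.
\end{proof}

\begin{lemma}\label{THREE}
A class $\xi\in H^1(F,M)$ which is isotropic at every place of $S$ is a sum of three isotropic classes.
\end{lemma}
\begin{proof}
Over $F_1$ write $M=\iota_1(\mu_n)\oplus\iota_2(\mu_n)$. For $z\in F_1^\times$ let $\iota_i(z)\in H^1(F_1,M)$ be the image of its Kummer class, and put $c_i(z)=\Cor_{F_1/F}\iota_i(z)$. The component of $c_i(z)$ at $v$ is the sum of the local corestrictions over $w\mid v$. It is unramified if $v\notin S$ and all valuations of $z$ above $v$ are divisible by $n$.

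Step 1: Let $T$ be the set of places outside $S$ at which $\xi$ is ramified. For $v\in T$, Lemma \ref{LOCAL} gives an unramified class $x_v$ such that $\xi_v+x_v$ is isotropic. Fix one place $w\mid v$. Corestriction is surjective on unramified classes, since there it is the natural map between two groups of coinvariants of $M$. So there are units $b_{1,w},b_{2,w}$ with
\[ x_v=\Cor_{F_{1,w}/F_v}\big(\iota_1(b_{1,w})+\iota_2(b_{2,w})\big). \]
At all other places above $S\cup T$ put $b_{1,w}=b_{2,w}=1$.

Step 2: Apply Lemma \ref{DIRICHLET} to $S\cup T$ and $(b_{1,w})$, obtaining $\pi_1$ and $\fQ_1\mid q_1$. Identify $F_{q_1}$ with $F_{1,\fQ_1}$. The component $\zeta$ of $\xi+c_1(\pi_1)$ at $q_1$ is $\iota_1(\pi_1)$ plus an unramified class. So for each unit $b$ of $F_{q_1}$,
\[ \Delta(\zeta+\iota_2(b))=\Delta(\zeta)+\langle\iota_1(\pi_1),\iota_2(b)\rangle. \]
The last term is the $n$th Hilbert symbol of a uniformizer with $b$, so it takes every value in $\Br(F_{q_1})[n]$. Choose $b$ so that the sum vanishes. Put $b_{2,\fQ_1}=b$, and put $b_{2,w}=1$ at the other places above $q_1$.

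Step 3: Apply Lemma \ref{DIRICHLET} to $S\cup T\cup\{q_1\}$ and $(b_{2,w})$, obtaining $\pi_2$ and $\fQ_2\mid q_2$. The class $c_i(\pi_i)$ is trivial on $S$ and unramified away from $q_i$. The class
\[ \xi'=\xi+c_1(\pi_1)+c_2(\pi_2) \]
is isotropic on $S\cup T\cup\{q_1\}$ by construction, and it is unramified at all other places except $q_2$. Each of these three classes is therefore isotropic at all places but one, hence isotropic. Finally $\xi=\xi'-c_1(\pi_1)-c_2(\pi_2)$.
\end{proof}

\subsection{Proof of Theorem \ref{PARTONE}}
\noindent
Let $V_S$, $L_S$, $L_S'$ be the direct sums over $v\in S$ of $V_v$, $L_v$, $L_v'$, and let $Y\subset V_S$ be the image of $H^1(F,M)$. By Poitou--Tate duality \cite[Lemma 9.2.2]{NSW}, $V_S/Y$ is dual to a quotient of the group of classes in $H^1(F,M)$ which are trivial outside $S$. By Chebotarev such classes die over $F_1$. Hence
\[ [V_S:Y]\leq\#H^1(\Gal(F_1/F),M)\leq B:=n^{2n^4}. \]
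Since $V_S=L_S+L_S'$, the subgroup $(Y\cap L_S)+(Y\cap L_S')$ has index at most $B^2$ in $V_S$. Its preimage in $H^1(F,M)$ has index at most $B^2$. Each element of this preimage is a sum of two classes which are isotropic on $S$, so by Lemma \ref{THREE} it is a sum of six isotropic classes. This proves the theorem for global fields.

In general, $H^1(k,M)$ is the direct limit of the groups $H^1(F,M)$, where $F$ runs over the global subfields of $k$ containing a fixed field of definition of $E$. Any $B^2+1$ classes over $k$ come from a single $F$, so two of them differ by a sum of isotropic classes. \qed

\section{The Proof of Theorem \ref{PARTTWO}}\label{SECTWO}
\noindent
Put $M=E[n]$.

\subsection{Specialization}

\begin{lemma}\label{SPECIAL}
Let $K$ be Hilbertian. Suppose that $\xi\in H^1(K(t),M)$ is isotropic and that $\ell^{a-1}\xi$ does not die over $K^{\sep}(t)$. Then the isotropic classes in $H^1(K,M)$ form an $n$-abundant set.
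\end{lemma}
\begin{proof}
A $\mathcal G$-torsor lifting $\xi$ extends over a dense open subset $U\subset\mathbb A^1_K$. So the specialization $\xi(t_0)$ is defined and isotropic for every $t_0\in U(K)$. Suppose that $\ell^{a-1}\xi(t_0)$ takes only finitely many values. Choose a finite Galois extension $K'/K$ which contains $K(M)$ and kills all of them. Over $K'(t)$ the class $\ell^{a-1}\xi$ is a nonzero homomorphism, and it cuts out a nontrivial Galois extension in which every $t_0\in U(K)$ splits completely. This is impossible, because each separable Hilbert subset of $K'$ contains one of $K$ \cite[Cor. 12.2.3]{FJ}.
\end{proof}

\subsection{Proof of Theorem \ref{PARTTWO}}
\noindent
Case (i): By Lemma \ref{IKEDA} and Theorem \ref{PARTONE}, the isotropic classes in $H^1(k,M)$ form an $n$-abundant set. Since $\g_K\ra\g_k$ is surjective, $H^1(k,M)\ra H^1(K,M)$ is injective.

\medskip\noindent
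In the other two cases it suffices to find an isotropic $\xi\in H^1(k(t),M)$ such that $\ell^{a-1}\xi$ does not die over $\overline k(t)$. Indeed, $\overline k(t)$ is algebraically closed in $K^{\sep}(t)$, so Lemma \ref{SPECIAL} then applies.

\medskip\noindent
Case (ii): Apply Case (i) to the global field $k(t)$. We obtain isotropic classes $\xi$ with infinitely many values of $\ell^{a-1}\xi$. The kernel of restriction to $\overline k(t)$ is the finite group $H^1(k,M)$, so one of these classes will do.

\medskip\noindent
Case (iii): Commutators in $\mathcal G(\overline k)$ are central $n$th roots of unity, so $h\mapsto h^{2n}$ is a homomorphism $\mathcal G(\overline k)\ra\overline k^\times$. Its kernel $\Theta$ is finite and $\g_k$-stable, and it surjects onto $M$. Let $\Gamma$ be a finite quotient of $\g_k$ through which the action on $\Theta$ factors.

Pop's theorem \cite[Main Theorem A]{Pop} states that every finite split embedding problem over an ample field $k$ has a proper regular solution over $k(t)$. So $\g_{k(t)}\ra\Gamma$ lifts to a homomorphism $\g_{k(t)}\ra\Theta\rtimes\Gamma$ which maps $\g_{\overline k(t)}$ onto $\Theta$. Its $\Theta$-coordinate is a cocycle, whose image $\xi\in H^1(k(t),M)$ is isotropic. Over $\overline k(t)$ the class $\xi$ is a surjection onto $M$, so $\ell^{a-1}\xi$ is nonzero there. \qed

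\section{The Proof of Theorem \ref{PARTTHREE}}\label{SECTHREE}
\noindent
In higher dimension a divisor is no longer a zero-cycle, so we produce splitting fields directly. Following Stein \cite{Stein}, we use Kolyvagin's classes attached to Heegner points \cite{Kolyvagin}. Our auxiliary primes are split in the quadratic field rather than inert. This matters over $\F_p(t)$, where no power of $p$ need be congruent to $-1$ modulo $n$.

\subsection{Some preliminaries}
\noindent
Let
\[ (K_0,R,F)=(\Q,\ \Z,\ \Q(i))\quad\text{or}\quad(\F_p(t),\ \F_p[t],\ \F_{p^2}(t)). \]
The integral closure $R_F$ of $R$ in $F$ is a principal ideal domain. Put $u=[R_F^\times:R^\times]$, and write $|q|=\#(R/q)$ for a prime $q$ of $R$. Let $N$ be a prime of $R$ which splits in $F$. Let $X_{/K_0}$ be the classical or Drinfeld modular curve $X_0(N)$, and let $J$ be its Jacobian.

We use the following standard facts. For (M1)--(M3) see \cite{Mazur}, \cite{Ribet75} over $\Q$, and \cite{Gekeler}, \cite{GR}, \cite{Tamagawa} over $\F_p(t)$. For (M4) see \cite{Abramovich}, \cite{CKK}. For (M5) see \cite{Gross}, \cite{Brown}.
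\begin{enumerate}
\item[(M1)] At each prime $q\neq N$ the curve $X$ has good reduction, and the Hecke correspondence $T_q$ reduces to the graph of Frobenius plus its transpose. There is a cusp $\infty\in X(K_0)$ with $T_q\infty=(|q|+1)\infty$.
\item[(M2)] $J$ has purely toric reduction at $N$. In characteristic $p$ the component group there has order prime to $p$.
\item[(M3)] There is a Hecke equivariant $K_0$-isogeny from $J$ to a product of geometrically simple abelian varieties, which we call its \textbf{factors}. The geometric endomorphisms of a factor $A$ are defined over $K_0$ and form the ring of integers $\OO$ of a number field of degree $\dim A$. The operator $T_q$ acts as an element $a_q\in\OO$. For a prime $\lambda$ of $\OO$ above $\ell\neq\car K_0$, the $\lambda$-adic Tate module is free of rank two over $\OO_\lambda$, and Frobenius at $q\nmid\ell N$ acts on it with trace $a_q$ and determinant $|q|$.
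\item[(M4)] The geometric gonality of $X$ tends to infinity with $|N|$.
\item[(M5)] There is a Heegner point $x\in X(F)$ with complex multiplication by $R_F$. Let $q\neq N$ split in $F$, and let $H_q$ be the ring class field of conductor $q$. Then $H_q/F$ is cyclic of degree $(|q|-1)/u$ and totally ramified at both primes above $q$, and $H_q/K_0$ is dihedral. There is $x_q\in X(H_q)$ such that, as divisors,
\[ T_qx=2x+u\Tr_{H_q/F}x_q. \]
\end{enumerate}
In the situation of (M5), the reduction $\overline x$ of $x$ at a prime above $q$ is rational over $R/q$. By (M1), $T_qx$ reduces to $(|q|+1)\overline x$. Hence
\begin{equation}\label{CONG}
\text{every conjugate of $x_q$ over $F$ reduces to $\overline x$, at both primes above $q$.}
\end{equation}

\subsection{Controlling the dimension}
\noindent
The next argument is in the spirit of Kamienny's use of the independence of Hecke operators.

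\begin{lemma}\label{BIGDIM}
Fix $g$. If $|N|$ is large enough, then $[x-\infty]\in J(F)$ has image of infinite order in some factor of dimension greater than $g$.
\end{lemma}
\begin{proof}
Fix a prime $r$ of $R$ which splits in $F$, with $r=5$ if $K_0=\Q$, and assume $N\neq r$. Only finitely many algebraic integers of degree at most $g$ have all their conjugates bounded by $2\sqrt{|r|}$. Let $f\in\Z[Z]$ be a monic polynomial vanishing at all of them. It is independent of $N$, and by the Weil bounds $f(T_r)$ kills every factor of dimension at most $g$.

Suppose the conclusion fails. Then $f(T_r)[x-\infty]$ is a torsion point. Put
\[ D=(T_r-|r|-1)f(T_r)(x-\infty). \]
By (M1), $T_r-|r|-1$ kills $J(R/r)$. So $[D]\in J(F)$ is a torsion point which reduces to zero at a prime above $r$.

We claim that $[D]=0$. Over $\Q$ this holds because the kernel of reduction in $J(\Q_5)$ is torsion free. In characteristic $p$ the order of $[D]$ is a power of $p$. Since $N$ splits in $F$, (M2) places $[D]$ in the identity component of the N\'eron model over the completion at $N$. The finite part of the $p^j$-torsion of that group scheme is of multiplicative type, so it has no nonzero sections in characteristic $p$. This proves the claim.

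Thus $D$ is principal. Let $d=1+\deg f$. The support of $T_r^dx$ contains a point whose endomorphism ring has conductor $r^d$, and no such point occurs in $T_r^jx$ for $j<d$. Hence $D\neq0$. The degree of the positive part of $D$ is bounded independently of $N$, which contradicts (M4) for large $|N|$.
\end{proof}

\noindent
Fix such a prime $N$ and such a factor $A$. Let $\varphi:J\ra A$ be the projection, put $y=\varphi[x-\infty]$, and let $\tau$ generate $\Gal(F/K_0)$. One of $y\pm\tau y$ has infinite order. Replacing $A$ by its quadratic twist by $F/K_0$ if necessary, we may assume that
\[ y^-=y-\tau y\in A(F) \]
has infinite order. The map $\varphi$ is still defined over $F$, and the action of $\OO$ is still defined over $K_0$. This is the variety $A$ of Theorem \ref{PARTTHREE}.

\subsection{Controlling Frobenius}
\noindent
For each $\ell\neq\car K_0$ fix a prime $\lambda\mid\ell$ of $\OO$, and let $\Lambda$ be the $\lambda$-adic Tate module of $A$. Let $\kappa:\g_F\ra\Lambda$ be a Kummer cocycle of $y^-$.

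\begin{lemma}\label{GAMMA}
There is $\gamma\in\g_F$ which acts unipotently on $\Lambda$ and satisfies $(\gamma-1)\kappa(\gamma)\neq0$. For almost all $\ell$ it can be chosen with $(\gamma-1)\kappa(\gamma)\notin\ell\Lambda$.
\end{lemma}
\begin{proof}
Put $F'=F(A[\lambda^\infty])$. We show that $W=\Lambda\otimes\Q$ for all $\ell$, and $W=\Lambda/\ell\Lambda$ for almost all $\ell$, has the four properties below. In the second case we assume that $\ell\geq5$ is unramified in $\OO$.

(1) \emph{$W$ is an irreducible $\g_F$-module.} By the theorems of Faltings and Zarhin \cite{Faltings}, \cite{Zarhin85}, \cite{Zarhin14}, the module $V_\ell A$ is semisimple with commutant $\OO\otimes\Q_\ell$, and for almost all $\ell$ the module $A[\ell]$ is semisimple with commutant $\OO/\ell\OO$. So $W$ is semisimple and its commutant is a field.

(2) \emph{Some $\theta\in\g_F$ acts unipotently on $\Lambda$ and nontrivially on $W$.} Suppose that $\ell$ is not the residue characteristic of $N$. Take an inertia element above $N$ which generates the $\ell$-part of tame inertia. As the reduction is purely toric, $\theta$ is unipotent and its fixed space in $V_\ell A$ has dimension $\dim A$. The same holds in $A[\ell]$ when $\ell$ is prime to the order of the component group. In each $\lambda$-component $\theta$ fixes at least a line, so it fixes exactly a line. In the one remaining case, $K_0=\Q$ and $\ell=N$, the image of $\g_F$ contains an open subgroup of $\operatorname{SL}_{\OO_\lambda}(\Lambda)$ by Ribet's theorem for abelian varieties with real multiplication and a place of toric reduction \cite{Ribet76}.

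(3) \emph{$H^1(\Gal(F'/F),W)=0$.} The module $\Lambda\otimes\Q$ is semisimple, and no open subgroup fixes a nonzero vector. So the Lie algebra of $\Gal(F'/F)$ is reductive and acts semisimply without invariants. Its first cohomology vanishes, and by Lazard's comparison theorem so does that of the group (cf. \cite{Serre}). For $\Lambda/\ell\Lambda$, the image of $\g_F$ in $\operatorname{GL}_2(\OO/\lambda)$ is irreducible and has order divisible by $\ell$, by (1) and (2). By Dickson's classification it contains $-1$. The $\ell^j$th powers of a lift converge to $-1$ on $\Lambda$, and this central element kills the cohomology.

(4) \emph{$\kappa$ is nonzero in $H^1(F,W)$.} The point $y^-$ has infinite order in the finitely generated $\OO$-module $A(F)$. So it has infinite order in $A(F)\otimes_\OO\OO_\lambda$ for every $\lambda$, and it lies outside $\lambda A(F)$ for almost all $\lambda$.

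By (3) and (4), the restriction of $\kappa$ to $\g_{F'}$ is a nonzero equivariant homomorphism to $W$. By (1) its image spans $W$. So by (2) some $\rho\in\g_{F'}$ has $(\theta-1)\kappa(\rho)\neq0$ in $W$. Since $\kappa(\rho\theta)=\kappa(\rho)+\kappa(\theta)$, we may take $\gamma=\theta$ or $\gamma=\rho\theta$.
\end{proof}

\noindent
Fix $\gamma$ accordingly, and let $s_\ell$ be the largest integer with $(\gamma-1)\kappa(\gamma)\in\ell^{s_\ell}\Lambda$. Then $s_\ell=0$ for almost all $\ell$.

\subsection{Proof of Theorem \ref{PARTTHREE} for $\ell\neq\car K_0$}
\noindent
Let $n=\ell^a$ and $m=\ell^{s_\ell}n$.

Step 1: The action on $\Lambda$ and the cocycle $\kappa$ define a homomorphism from $\g_F$ to the finite affine group of $\Lambda/um\Lambda$. By Chebotarev, infinitely many primes $\fQ$ of $F$ have a Frobenius element $\phi$ with the same image as $\gamma$ and lie above a split prime $q\nmid\ell N$ of $R$. Fix one. Since $\gamma$ is unipotent, (M3) gives
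\[ m\mid(|q|-1)/u,\qquad a_q-2\in m\OO_\lambda. \]
Let $L/F$ be the subextension of $H_q/F$ of degree $m$. Lift $\tau$ to an involution of $L$, let $\sigma$ generate $\Gal(L/F)$, and put $\tau'=\sigma\tau$. Then
\[ \Gal(L/K_0)=\langle\tau,\tau'\mid\tau^2=\tau'^2=(\tau'\tau)^m=1\rangle. \]

Step 2: Put $w=u\,\varphi(\Tr_{H_q/L}[x_q-\infty])\in A(L)$. By (M5) we have $\Tr_{L/F}w=(a_q-2)y$. By (\ref{CONG}), the point $w-\frac{|q|-1}{m}y$ reduces to zero at both primes above $q$. So $w^-=w-\tau w$ satisfies the same two relations with $y^-$ in place of $y$.

Choose $e\in\OO$ congruent modulo $m$ to the idempotent of $\OO\otimes\Z_\ell$ which cuts out $\OO_\lambda$. Then $b=e(a_q-2)/m$ lies in $\OO$. Put
\[ z=ew^--by^-\in A(L),\qquad d=|q|+1-a_q. \]
Denoting reduction above $\fQ$ by a bar, we have
\begin{equation}\label{ZEQ}
\Tr_{L/F}z=0,\qquad\tau z=-z,\qquad\overline z=\frac{ed}{m}\,\overline{y^-}.
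\end{equation}

Step 3: We claim that the order of $\overline z$ is divisible by $n$. The Kummer map and Lang's theorem identify the $\lambda$-primary part of $A(R/q)$ with $\Lambda/\Phi\Lambda$, where $\Phi=\phi-1$, and send $\overline{y^-}$ to $\kappa(\phi)$. We have $\det\Phi=d\neq0$. Let $\Phi^*$ be the adjugate of $\Phi$. For $j\in\Z$,
\[ j\frac dm\kappa(\phi)\in\Phi\Lambda\iff j\Phi^*\kappa(\phi)\in m\Lambda. \]
Modulo $m$ we have $\Phi\equiv\gamma-1$, which has trace zero. So
\[ \Phi^*\kappa(\phi)\equiv-(\gamma-1)\kappa(\gamma)\pmod{m\Lambda}, \]
and this element of $\Lambda/m\Lambda$ has order $m/\ell^{s_\ell}=n$. Since $e$ is a unit in $\OO_\lambda$, the claim follows.

Step 4: Define a cocycle $h:\Gal(L/K_0)\ra A(L)$ by $h(\tau)=z$ and $h(\tau')=0$. This respects the defining relations: by (\ref{ZEQ}) we have $z+\tau z=0$, and $h(\sigma)=h(\tau'\tau)=-\sigma z$ has trace zero. Let $\eta_q\in H^1(K_0,A)$ be its class. It is split by the fixed field of $\tau'$, so
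\[ I(\eta_q)\mid m. \]

Suppose that $j\eta_q$ dies over $F_\fQ$. The extension $L/F$ is totally ramified at $\fQ$, so injectivity of inflation gives $j\sigma z\in(\sigma-1)A(L\otimes_FF_\fQ)$. As $\sigma$ acts trivially on the reduction, $j\overline z=0$, and so $n\mid j$ by Step 3. Hence $\ell^{a-1}\eta_q$ is nontrivial at $\fQ$. Any one torsor is locally trivial at almost all places, so $\ell^{a-1}\eta_q$ takes infinitely many values as $\fQ$ varies. \qed

\subsection{Proof of Theorem \ref{PARTTHREE} for $\ell=p=\car K_0$}
\noindent
Let $n=p^a$, and let $G$ be the kernel of the relative Frobenius $A\ra A^{(n)}$. The $n$th power of any regular function on a $G$-torsor lies in $K_0$. So the torsor has a point over $K_0^{1/n}$, which has degree $n$ over $K_0$. Thus every class in the image of the flat cohomology group $H^1(K_0,G)$ in $H^1(K_0,A)$ has index dividing $n$. The kernel of this map is a quotient of $A^{(n)}(K_0)$ killed by $n$, so it is finite. It remains to show that $H^1(K_0,G)$ is $n$-abundant.

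Having a place of purely toric reduction, $A$ is ordinary. So $G\cong\mu_n^{\dim A}$ over some finite Galois extension $K_1/K_0$, and
\[ H^1(K_1,G)=K_1^\times\otimes Y,\qquad Y=\Hom_{K_1}(\mu_n,G)\cong(\Z/n\Z)^{\dim A}. \]
Fix $\epsilon\in Y$ of order $n$. Let $v$ be a place of $K_1$ above a completely split place of $K_0$. Choose $f\in K_1^\times$ with valuation $1$ at $v$ and $0$ at the other conjugates of $v$. The restriction to $K_1$ of $\Cor_{K_1/K_0}(f\otimes\epsilon)$ is
\[ \sum_{\sigma\in\Gal(K_1/K_0)}\sigma f\otimes\sigma\epsilon, \]
and the valuation at $v$ sends this to $\epsilon\in Y$. Any one element of $K_1^\times\otimes Y$ has valuation zero at almost all places. So as $v$ varies, these corestrictions form an $n$-abundant set, and we may take $s_p=0$. \qed

\section{The Proof of Corollary \ref{MAINCOR}}

\begin{lemma}\label{MWHILB}
Every infinite MW field is Hilbertian.
\end{lemma}
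\begin{proof}
Such a field $K$ is not algebraic over a finite field, since otherwise the $K$-points of an elliptic curve would form an infinite torsion group. So $K$ is a directed union of IFG subfields.

Suppose that $K$ is not Hilbertian. Then there are finitely many geometrically integral curves $C_i$, with separable maps $C_i\ra\PP^1$ of degree at least $2$, such that the sets $C_i(K)$ cover all but finitely many points of $\PP^1(K)$ \cite[\S\S 13.1, 13.2]{FJ}. Choose the coordinate $t$ so that these maps are \'etale over $0$ and $\infty$, and pull back along $t\mapsto t^m$, with $m\geq2$ prime to $\car K$. The resulting curves $C_i'$ have the same covering property. Geometrically $C_i'\ra C_i$ is a cyclic cover which is totally ramified at four or more points. So $C_i'$ is geometrically integral of positive geometric genus.

Over a finite extension of $K$, a dense open subset of $C_i'$ therefore embeds in an abelian variety. Finite extensions of $K$ are MW, by Weil restriction in the separable case and by Frobenius in the purely inseparable case. So the coordinates of all the points of all the sets $C_i'(K)$ lie in one IFG subfield $K_1\subset K$, over which we may assume the covers are defined. Then the sets $C_i'(K_1)$ cover all but finitely many points of $\PP^1(K_1)$. This is impossible, since $K_1$ is Hilbertian.
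\end{proof}

\noindent
Let $K$ be an infinite MW field. It is WMW, and Hilbertian by Lemma \ref{MWHILB}. In characteristic zero the algebraic closure of $\Q$ in $K$ is also an infinite MW field, hence Hilbertian. So part a) of the Main Theorem applies. The other fields in Corollary \ref{MAINCOR}a) are Hilbertian and WMW, and they contain an ample subfield.

Corollary \ref{MAINCOR}b) follows from Theorem \ref{PARTTWO}(i) with $k=K$, together with (D2), the finiteness of $E(K)/nE(K)$, and Lemma \ref{PD}. \qed

\begin{thebibliography}{99}

\bibitem{Abramovich} D. Abramovich, \emph{A linear lower bound on the gonality of modular curves}, Internat. Math. Res. Notices (1996).

\bibitem{AAS} B. Antieau, A. Auel and F. Scavia, \emph{Splitting Brauer classes by genus $1$ curves over number fields}, arXiv:2607.26915.

\bibitem{Brown} M. L. Brown, \emph{Heegner modules and elliptic curves}, Lecture Notes in Math. 1849, Springer, 2004.

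\bibitem{Clark} P. L. Clark, \emph{There are genus one curves of every index over every number field}, J. Reine Angew. Math. 594 (2006).

\bibitem{CL} P. L. Clark and A. Lacy, \emph{There are genus one curves of every index over every infinite, finitely generated field}, arXiv:1405.2108.

\bibitem{CS} P. L. Clark and S. Sharif, \emph{Period, index and potential Sha}, Algebra Number Theory 4 (2010).

\bibitem{CKK} G. Cornelissen, F. Kato and J. Kool, \emph{A combinatorial Li--Yau inequality and rational points on curves}, Math. Ann. 361 (2015).

\bibitem{Faltings} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983).

\bibitem{FJ} M. Fried and M. Jarden, \emph{Field arithmetic}, third edition, Springer, 2008.

\bibitem{Gekeler} E.-U. Gekeler, \emph{\"Uber Drinfeld'sche Modulkurven vom Hecke-Typ}, Compositio Math. 57 (1986).

\bibitem{GR} E.-U. Gekeler and M. Reversat, \emph{Jacobians of Drinfeld modular curves}, J. Reine Angew. Math. 476 (1996).

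\bibitem{Gross} B. H. Gross, \emph{Heegner points on $X_0(N)$}, in: Modular forms (Durham, 1983), Horwood, 1984.

\bibitem{Kolyvagin} V. A. Kolyvagin, \emph{Euler systems}, in: The Grothendieck Festschrift II, Birkh\"auser, 1990.

\bibitem{LT} S. Lang and J. Tate, \emph{Principal homogeneous spaces over abelian varieties}, Amer. J. Math. 80 (1958).

\bibitem{Lichtenbaum} S. Lichtenbaum, \emph{The period-index problem for elliptic curves}, Amer. J. Math. 90 (1968).

\bibitem{Mazur} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977).

\bibitem{Milne} J. S. Milne, \emph{Arithmetic duality theorems}, Academic Press, 1986.

\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, second edition, Springer, 2008.

\bibitem{ONeil} C. O'Neil, \emph{The period-index obstruction for elliptic curves}, J. Number Theory 95 (2002).

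\bibitem{Pop} F. Pop, \emph{Embedding problems over large fields}, Ann. of Math. 144 (1996).

\bibitem{Ribet75} K. A. Ribet, \emph{Endomorphisms of semi-stable abelian varieties over number fields}, Ann. of Math. 101 (1975).

\bibitem{Ribet76} K. A. Ribet, \emph{Galois action on division points of abelian varieties with real multiplications}, Amer. J. Math. 98 (1976).

\bibitem{Serre} J.-P. Serre, \emph{Sur les groupes de congruence des vari\'et\'es ab\'eliennes II}, Izv. Akad. Nauk SSSR Ser. Mat. 35 (1971).

\bibitem{Sharif} S. Sharif, \emph{Period and index of genus one curves over global fields}, Math. Ann. 354 (2012).

\bibitem{Stein} W. A. Stein, \emph{There are genus one curves over $\Q$ of every odd index}, J. Reine Angew. Math. 547 (2002).

\bibitem{Tamagawa} A. Tamagawa, \emph{The Eisenstein quotient of the Jacobian variety of a Drinfeld modular curve}, Publ. Res. Inst. Math. Sci. 31 (1995).

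\bibitem{Zarhin85} Yu. G. Zarhin, \emph{A finiteness theorem for unpolarized abelian varieties over number fields with prescribed places of bad reduction}, Invent. Math. 79 (1985).

\bibitem{Zarhin14} Yu. G. Zarhin, \emph{Abelian varieties over fields of finite characteristic}, Cent. Eur. J. Math. 12 (2014).

\end{thebibliography}

\end{document}
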